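\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Infinitely many almost positively curved manifolds\\ in every odd dimension at least nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every generalized Eschenburg space of dimension at least $11$ admits a metric with positive sectional curvature on an open dense set. So do infinitely many circle quotients of $S^{2n+1}\times S^{2n+1}$, for each $n\ge2$. Consequently, in every odd dimension $d\ge 9$ there are infinitely many simply connected almost positively curved manifolds that are not homotopy equivalent to any homogeneous space. DeVito and West proved this for $d\equiv3\pmod4$, $d\ge23$.
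\end{abstract}

\section{Introduction}

A Riemannian manifold is \emph{almost positively curved} if all two-planes have positive curvature at every point of an open dense set. It is \emph{quasi-positively curved} if it is non-negatively curved and all two-planes at some point have positive curvature. A closed manifold is \emph{strongly inhomogeneous} if it is not homotopy equivalent to any homogeneous space.

Let $n\ge2$ and $N=n+1$. Put
\[
\Sigma=S^{2n+1}\times S^{2n+1}\subset\C^N\times\C^N,\qquad
V=\{(x,y)\in\Sigma: x^*y=0\}=U(N)/U(N-2).
\]
Given integers $a_1,\dots,a_N,c$, set $b_i=a_i+c$, $A=\diag(a_i)$ and $B=\diag(b_i)$. Let $S^1$ act by
\begin{equation}\label{action}
z\cdot(x,y)=(z^Ax,z^By).
\end{equation}
The action is free on $V$ exactly when $\gcd(a_i,b_j)=1$ for all $i\ne j$. It is free on $\Sigma$ exactly when this holds for all $i,j$. In these cases we obtain closed simply connected manifolds
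\[
E^{4n-1}_{a,b}=V/S^1,\qquad M^{4n+1}_{a,b}=\Sigma/S^1 .
\]
The $E_{a,b}$ are the \emph{generalized Eschenburg spaces}. In the notation of \cite{DW}, $a_i=p_i-q_1$ and $b_i=p_i-q_2$.

\subsection*{Previous results}

Infinite families of simply connected positively curved manifolds exist in dimensions $7$ and $13$, and they include infinitely many strongly inhomogeneous ones \cite{Es,Sh,Ba,FZ}. Wilking \cite{Wi} constructed almost positively curved metrics on infinitely many homogeneous spaces $E_{a,b}$ in each dimension $4n-1$. Tapp \cite{Ta} obtained quasi-positive curvature on all the homogeneous $E_{a,b}$, and Kerin \cite{Ke} on all $E_{a,b}$; see also \cite[\S8]{DW}.

The strongest result on almost positive curvature for these spaces is due to DeVito and West \cite{DW}. For the subfamily $a_2=\dots=a_N$ they determined when Wilking's metric is almost positively curved. Often it is not, for example on the unit tangent bundle $T^1\C P^n$, where $A=B=I$. Their main theorem gives infinitely many almost positively curved manifolds in each dimension $4n-1\ge11$, infinitely many of them strongly inhomogeneous when $4n-1\ge23$. To my knowledge, no infinite simply connected almost positively curved family was known in any dimension $4n+1\neq13$. (Ottenburger's recent positively curved families in dimension five \cite{Ot} are not simply connected.)

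\subsection*{New results}

\begin{main}\label{A}
In every odd dimension $d\ge9$ there are infinitely many pairwise non-homeomorphic, closed, simply connected, strongly inhomogeneous manifolds with almost positive curvature. If $d\equiv3\pmod 4$, they can be chosen pairwise homotopy inequivalent. If $d\equiv1\pmod4$, they can be chosen within a single homotopy type.
\end{main}

This rests on two existence theorems. The first removes every restriction on the weights. It upgrades Kerin's theorem from quasi-positive to almost positive curvature in all dimensions above seven.

\begin{main}\label{B}
For $n\ge3$, every generalized Eschenburg space $E^{4n-1}_{a,b}$ admits an almost positively curved metric. In particular $T^1\C P^n$ does.
\end{main}

\begin{main}\label{C}
Let $n\ge2$. If $c\ne0$ and the $a_i$ are not all equal, then $M^{4n+1}_{a,b}$ admits an almost positively curved metric.
\end{main}

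In both theorems the points carrying a plane of zero curvature form a closed set of measure zero. The topology of linear circle quotients of products of spheres is studied in \cite{SS}; we prove the little that we need.

DeVito and West also exhibit three almost positively curved torus quotients in each dimension $4n-2$. We get a number of even-dimensional examples that grows with the dimension.

\begin{maincor}\label{D}
In every even dimension $d\ge8$ there are at least $d/8$ pairwise non-homeomorphic closed simply connected manifolds with almost positive curvature.
\end{maincor}

We make no claim about the seven-dimensional Eschenburg spaces, and we do not obtain infinitely many homotopy types in dimension $4n+1$.

\subsection*{Method}

The metrics in \cite{DW} have cohomogeneity two. We give up this symmetry and perform Cheeger deformations \cite{Ch} along the whole chain $U(N)\supset U(N-1)\supset\dots\supset U(2)$. A plane of zero curvature then yields two Hermitian matrices whose trailing principal submatrices all commute. We show that such pairs depend on too few parameters to occur over an open set.

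Several ingredients come from earlier work. The first steps of the construction on $V$ are Wilking's \cite{Wi}. The first step on $\Sigma$ is analogous to the Cheeger--M\"uter deformation of $S^2\times S^2$ \cite{Zi}. Lemma \ref{planes} is a coordinate-free form of Kerin's list of flat planes \cite{Ke}, as corrected in \cite{DW}. Long chains of deformations together with semialgebraic dimension estimates for commuting compressions were recently used by Gao and Liu \cite{GL} on finite quotients of Wallach spaces.

\section{The metrics}

A \emph{coplane} is a two-dimensional subspace of a cotangent space. It is \emph{flat} if the metrically dual plane has zero curvature. Under a Riemannian submersion, pulling back covectors is dual to lifting vectors horizontally. O'Neill's formula therefore gives the following: if the total space is non-negatively curved, then so is the base, and flat coplanes pull back to flat coplanes.

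Let a compact group $K$ with a bi-invariant metric act isometrically on a non-negatively curved manifold $(W,\mathsf g)$. The \emph{Cheeger deformation} $\mathsf g^K$ is the metric on $W$ for which the action map $K\times(W,\mathsf g)\to(W,\mathsf g^K)$ is a Riemannian submersion. For $\xi\in T^*_wW$, let $\mu_K(\xi)\in\mathfrak k^*\cong\mathfrak k$ be the evaluation of $\xi$ on action fields.

\begin{lemma}\label{cheeger}
The metric $\mathsf g^K$ is non-negatively curved. If $\xi,\eta$ span a $\mathsf g^K$-flat coplane, then they span a $\mathsf g$-flat coplane and $[\mu_K(\xi),\mu_K(\eta)]=0$. An isometry of $\mathsf g$ that normalizes the action through an isometric automorphism of $K$ is an isometry of $\mathsf g^K$. This includes the elements of $K$.
\end{lemma}

\begin{proof}
The pull-back of $\xi$ to $(1,w)$ is $(\mu_K(\xi),\xi)$. The unnormalized curvature of the pulled-back coplane is thus the sum of $\frac14|[\mu_K(\xi),\mu_K(\eta)]|^2$ and the unnormalized $\mathsf g$-curvature of $\xi,\eta$. Both terms are non-negative, so both vanish. An isometry as in the statement lifts to an isometry of $K\times W$.
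\end{proof}

The \emph{compression} of a Hermitian matrix to a subspace is the operator on that subspace obtained by restricting the Hermitian form. Let $e_1,\dots,e_N$ be the standard basis of $\C^N$ and $F_j=\spn(e_{j+1},\dots,e_N)$. Spans of vectors in $\C^N$ are always complex. A pair $(X,Y)$ of Hermitian matrices is \emph{nested} if their compressions to $F_j$ commute for every $j\ge0$. In particular $[X,Y]=0$. For a unit vector $x$, let
\[
\cP(x)=\{X\text{ Hermitian}:\text{the compression of $X$ to $x^\perp$ is zero}\}.
\]

The group $U(N)$ acts diagonally on $\Sigma$ and $V$. Let $\mathbb T$ be the torus of maps $(x,y)\mapsto(Dx,wDy)$, with $D$ diagonal unitary and $w\in S^1$. It contains all the actions \eqref{action}.

\begin{proposition}\label{metric}
Each $W\in\{\Sigma,V\}$ has a $\mathbb T$-invariant metric of non-negative curvature with the following property. Suppose that \eqref{action} is free on $W$ and that $W/S^1$ has a plane of zero curvature at the image of $(x,y)$.
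\begin{enumerate}
\item[\rm(a)] If $W=\Sigma$, there is a nested pair $(X,Y)$ with $0\ne X\in\cP(x)$, $0\ne Y\in\cP(y)$ and $\tr(XA)=\tr(YB)=0$.
\item[\rm(b)] If $W=V$, there is a two-dimensional real space $\Pi$ of Hermitian matrices as follows. Any two elements of $\Pi$ form a nested pair and have commuting compressions to $x^\perp$. Every $X\in\Pi$ has zero compression to $\{x,y\}^\perp$ and satisfies
\[
\lambda(X):=\tr(XA)+c\,y^*Xy=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in T^*_{(x,y)}W$ define a Hermitian matrix $\mu(\xi)$ by
\[
\tr(\mu(\xi)Z)=\xi(iZx,iZy)\quad\text{for all Hermitian }Z.
\]
Give unitary groups their trace metrics. For a subspace $F$, the element $\mu_{U(F)}(\xi)$ is then $i$ times the compression of $\mu(\xi)$ to $F$.

We first choose a metric $\mathsf g_0$. On $\Sigma$ take the product of round metrics. For $V$, Cheeger deform the bi-invariant metric of $U(N)$ by the \emph{right} action of $U(F_1)$. Then push it down by $\gamma\mapsto(\gamma e_1,\gamma e_2)$, which is the quotient by the right action of $U(F_2)$. In both cases $\mathsf g_0$ is non-negatively curved and invariant under $U(N)$ and $\mathbb T$.

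Now deform $\mathsf g_0$ successively by the diagonal actions of $U(F_0),U(F_1),\dots,U(F_{N-2})$. By Lemma \ref{cheeger}, each group acts isometrically when it is used, and the final metric is $\mathbb T$-invariant. A flat coplane of $W/S^1$ pulls back to a flat coplane $\sigma$ at $(x,y)$ that annihilates $(iAx,iBy)$. Applying Lemma \ref{cheeger} repeatedly, we see that $\sigma$ is $\mathsf g_0$-flat and that any two elements of $\mu(\sigma)$ form a nested pair.

(a) A flat coplane of a product of round spheres has a basis $(\xi,0),(0,\eta)$. Put $X=\mu(\xi,0)$ and $Y=\mu(0,\eta)$. They are non-zero because $U(N)$ is transitive on each sphere. They lie in $\cP(x)$ and $\cP(y)$ because $U(x^\perp)$ fixes $x$ and $U(y^\perp)$ fixes $y$. Finally, $\tr(XA)=\xi(iAx)=0$ and $\tr(YB)=\eta(iBy)=0$.

(b) The group $U(N)$ is transitive on $V$ with isotropy group $U(\{x,y\}^\perp)$. So $\Pi=\mu(\sigma)$ is two-dimensional, and its elements compress to zero on $\{x,y\}^\perp$. Pull $\sigma$ back to a point $\gamma\in U(N)$ over $(x,y)$. The action fields of the right $U(F_1)$-action at $\gamma$ are those of the left action of $\gamma U(F_1)\gamma^{-1}=U(x^\perp)$. Lemma \ref{cheeger} therefore shows that the compressions to $x^\perp$ commute. Finally, $(iAx,iBy)=(iZx,iZy)$ for $Z=A+c\,yy^*$, so $\lambda$ vanishes on $\Pi$.
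\end{proof}

Call $(x,y)\in W$ \emph{bad} if it satisfies the conclusion of (a) or (b), respectively. Call a subset of $W$ \emph{thin} if it lies in a semialgebraic set of dimension less than $\dim W$. Thin sets have measure zero. The points of $W/S^1$ with a plane of zero curvature form a closed set whose preimage consists of bad points. \emph{So it suffices to prove that the bad points form a thin set.}

We may first permute the coordinates or interchange $x$ and $y$. These operations normalize $\mathbb T$ and do not change the diffeomorphism type of the quotient.

We use the following standard facts about semialgebraic sets \cite[Chapter 2]{BCR}. Images under semialgebraic maps are semialgebraic, of no larger dimension. A family with base of dimension $\le p$ and fibres of dimension $\le q$ has dimension $\le p+q$. On a connected semialgebraic analytic submanifold of Euclidean space, a polynomial that does not vanish identically has a zero set of smaller dimension. The phrase ``$p$ parameters'' will always mean a semialgebraic parameter set of dimension at most $p$.

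\section{Linear algebra}

The \emph{weights} of a commuting Hermitian pair $(X,Y)$ are its joint eigenvalues, regarded as points of $\R^2$.

\begin{lemma}\label{line}
Let $X,Y$ be commuting Hermitian operators and $e$ a unit vector. Suppose that their compressions to $e^\perp$ commute. Then $e$ is an eigenvector of $\alpha X+\beta Y$ for some $(\alpha,\beta)\in\R^2\setminus\{0\}$. Hence the weights whose joint eigenspaces are not orthogonal to $e$ lie on one affine line.
\end{lemma}

\begin{proof}
Let $v,w$ be the components of $Xe,Ye$ in $e^\perp$, and let $X',Y'$ be the compressions. The compression of $[X,Y]$ is $vw^*-wv^*+[X',Y']$. Thus $vw^*=wv^*$. If $v\ne0$, applying this to $v$ gives $w=\kappa v$, and then $\kappa=\bar\kappa$. So $v,w$ are linearly dependent over $\R$, which is the first claim. If $(\alpha X+\beta Y)e=\nu e$, every weight $(p,q)$ that occurs in $e$ satisfies $\alpha p+\beta q=\nu$.
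\end{proof}

\begin{lemma}\label{normal}
A non-zero $X\in\cP(x)$ is either a real multiple of $xx^*$ or, after multiplication by a positive number, satisfies
\begin{equation}\label{X}
X=(1-s)ff^*-s\,gg^*,\qquad x=\sqrt{1-s}\,f+\sqrt s\,g,
\end{equation}
with $f,g$ orthonormal and $0<s<1$.
\end{lemma}

\begin{proof}
Write $X=\alpha xx^*+vx^*+xv^*$ with $v\perp x$, and suppose $v\ne0$. Then $X$ has image $\spn(x,v)$, on which its determinant is negative. Let $f,g$ be unit eigenvectors for its eigenvalues $\nu_+>0>-\nu_-$. Choose their phases so that $x=\sqrt{1-s}f+\sqrt sg$ with $s\in[0,1]$. The vector $\sqrt sf-\sqrt{1-s}g$ lies in $x^\perp$, so $s\nu_+=(1-s)\nu_-$. The claim follows.
\end{proof}

Replacing $X$ by $-X$ replaces $(f,g,s)$ by $(g,f,1-s)$. We use this symmetry freely. For $Y\in\cP(y)$ of rank two we write the normal form as
\begin{equation}\label{Y}
Y=(1-t)f'f'^*-t\,g'g'^*,\qquad y=\sqrt{1-t}\,f'+\sqrt t\,g'.
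\end{equation}

\begin{lemma}\label{planes}
Let $(x,y)\in V$ and $\Pi$ be as in Proposition \ref{metric}(b), and suppose $xx^*\notin\Pi$. Then $\Pi$ has a basis $X,Y$, with $X$ as in \eqref{X}, such that one of the following holds.
\begin{enumerate}
\item[\rm(I)] $Y\in\cP(y)$, and the images of $X$ and $Y$ are orthogonal.
\item[\rm(II)] $\spn(f,g)=\spn(x,y)$ and $Y=ff^*+gg^*$.
\item[\rm(III)] There are $t\in(0,1)$, $z\in S^1$ and a unit vector $k\perp f,g$ with
\[
Y=(1-t)(ff^*+gg^*)-t\,kk^*,\qquad
y=z\sqrt{1-t}\,\bigl(\sqrt s\,f-\sqrt{1-s}\,g\bigr)+\sqrt t\,k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Two commuting elements of $\cP(y)$ are linearly dependent. Indeed, by Lemma \ref{line} some non-trivial combination has $y$ as an eigenvector, so it is a multiple of $yy^*$. If this multiple is non-zero, both elements commute with $yy^*$ and hence are multiples of it.

The compressions of elements of $\Pi$ to $x^\perp$, extended by zero on $x$, commute and lie in $\cP(y)$. So $\Pi$ contains a non-zero $X\in\cP(x)$, which we may take in the form \eqref{X}. By Lemma \ref{line} there is also a non-zero $Y\in\Pi$ with $Yx=\alpha x$, and we may assume $\alpha\ge0$. It is independent of $X$, since $x$ is not an eigenvector of $X$.

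We have $Y=\alpha xx^*+Y_0$ with $Y_0x=0$ and $Y_0\in\cP(y)$. Since $Y$ commutes with $X$, it acts as the scalar $\alpha$ on $\spn(x,Xx)=\spn(f,g)$. If $\alpha=0$ we get (I). Otherwise $\sqrt sf-\sqrt{1-s}g$ is an eigenvector of $Y_0$ with eigenvalue $\alpha>0$. Apply Lemma \ref{normal} to $Y_0$. After rescaling $Y$, rank one gives (II) and rank two gives (III), with $k=g'$.
\end{proof}

Now work in $\C^m$ with its coordinate flag, and put $e=e_1$. Write $V_2(F)$ for the manifold of orthonormal pairs in $F$. If $\dim_\C F=r\ge2$, it is connected of dimension $4r-4$. We need two parametrizations.

An orthonormal triple $(u_1,u_2,u_3)$ with $e\in\spn(u_1,u_2)$ can be written as
\begin{equation}\tag{S}\label{S}
u_1=z_1\bigl(\sqrt\rho\,e+\sqrt{1-\rho}\,h\bigr),\qquad
u_2=z_2\bigl(\sqrt{1-\rho}\,e-\sqrt\rho\,h\bigr),
\end{equation}
with $(h,u_3)\in V_2(e^\perp)$, $z_1,z_2\in S^1$ and $\rho\in[0,1]$. This uses $(4m-8)+3=4m-5$ parameters.

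A unit vector $u_1\notin\C e$ can be written as
\begin{equation}\tag{P}\label{P}
u_1=z_1\sqrt\rho\,e+\sqrt{1-\rho}\,h,
\end{equation}
with $h\perp e$ a unit vector, $z_1\in S^1$ and $\rho\in[0,1)$. Any vector orthogonal to $e$ and $u_1$ is orthogonal to $h$.

Call a pair \emph{triangular with frame} $(u_1,u_2,u_3)$ if $(X,Y)=\sum_iw_i\,u_iu_i^*$, where the $u_i$ are orthonormal and the $w_i\in\R^2$ are the vertices of a triangle with $0$ in its interior. No three of $0,w_1,w_2,w_3$ are then collinear. The condition on the $w_i$ is preserved when they are multiplied by positive numbers. Let $\cT_m$ be the set of frames of nested triangular pairs in $\C^m$. It is semialgebraic, and $\cT_2=\emptyset$.

\begin{lemma}\label{tri}
Let $m\ge3$. After a permutation, every $(u_1,u_2,u_3)\in\cT_m$ is of one of two kinds:
\begin{enumerate}
\item[\rm(1)] $e\in\spn(u_1,u_2)$, so that the frame has the form \eqref{S};
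\item[\rm(2)] $e\perp u_2,u_3$, the vector $u_1$ has the form \eqref{P}, and $(h,u_2,u_3)\in\cT_{m-1}$.
\end{enumerate}
These descriptions use $4m-5$ and $4m-7$ parameters, respectively. In particular $\dim\cT_m\le4m-5$.
\end{lemma}

\begin{proof}
By Lemma \ref{line}, $e$ has non-zero components in at most two of the following spaces: $\C u_1$, $\C u_2$, $\C u_3$ and the common kernel. If its component in the kernel is zero, we get (1). Otherwise we may assume $e\perp u_2,u_3$ and $u_1\notin\C e$. The compression of the pair to $e^\perp$ is then
\[
(1-\rho)w_1\,hh^*+w_2\,u_2u_2^*+w_3\,u_3u_3^*,
\]
which is again nested and triangular. This gives (2). Kind (2) does not occur for $m=3$. For $m\ge4$ it uses $4(m-1)-5+2=4m-7$ parameters, by induction.
\end{proof}

\section{Counting parameters, and the proof of Theorem \ref{C}}

In this section and the next, $e=e_1\in\C^N$, and we will arrange that $a_1\ne0$. Write $A[v]=v^*Av$ and $B[v]=v^*Bv$. For $X$ as in \eqref{X}, the condition $\tr(XA)=0$ reads
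\begin{equation}\tag{H}\label{H}
(1-s)A[f]=sA[g].
\end{equation}

\begin{lemma}\label{cut}
Assume $a_1\ne0$. Consider a parametrization in which one of $f,g$ is the vector $u_1$ of \eqref{S} or \eqref{P}, and the other is either the vector $u_2$ of \eqref{S} or independent of $(\rho,s)$. For each fixed value of the remaining parameters, the solutions $(\rho,s)$ of \eqref{H} form a set of dimension at most one. Thus \eqref{H} lowers the parameter count by one.
\end{lemma}

\begin{proof}
Since $Ae=a_1e$, we have $A[u_1]=\rho a_1+(1-\rho)A[h]$. In \eqref{S} we also have $A[u_2]=(1-\rho)a_1+\rho A[h]$. So \eqref{H} is a polynomial equation in $(\rho,s)$. It fails at $(1,0)$ if $f=u_1$, and at $(1,1)$ if $g=u_1$.
\end{proof}

\begin{lemma}\label{planar}
Assume $a_1\neq0$. Consider linearly independent nested pairs $(X,Y)$ such that $X$ satisfies \eqref{X} and \eqref{H}, the image of $Y$ lies in $\spn(f,g)$, and $e\notin\spn(f,g)$. The triples $(f,g,s)$ that occur lie in a semialgebraic set of dimension at most $4N-6$.
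\end{lemma}

\begin{proof}
The vectors $f,g$ are joint eigenvectors with linearly independent weights, and $e$ has a non-zero component in the common kernel. By Lemma \ref{line}, $e$ is orthogonal to $f$ or $g$, say to $g$. Write $f$ in the form \eqref{P}, with $(h,g)\in V_2(F_1)$. The data $(h,g),z_1,\rho,s$ make up $4N-5$ parameters. Apply Lemma \ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Here $N\ge3$ and $\dim\Sigma=4N-2$. Both $A$ and $B$ are non-zero. Permute the coordinates so that $a_1\ne0$. After discarding a thin set we may assume that
\begin{itemize}
\item $A[x]$, $B[y]$ and $x^*y$ are non-zero;
\item $x,y,e$ are linearly independent;
\item the complex numbers $y^*Ax$ and $y^*Bx$ are linearly independent over $\R$.
\end{itemize}
Each condition fails only on a proper real algebraic subset. To see this for the last one, choose $j,l$ with $a_j\ne a_l$. At $x=(e_j+e_l)/\sqrt2$, $y=(e_j+ie_l)/\sqrt2$, the two numbers are $(a_j-ia_l)/2$ and $(b_j-ib_l)/2$, and $a_jb_l-a_lb_j=c(a_j-a_l)\ne0$.

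Let $(x,y)$ be a remaining bad point, with pair $(X,Y)$. Since $A[x],B[y]\ne0$, both matrices have rank two. We take them in the forms \eqref{X} and \eqref{Y}. The non-zero eigenvalues of $X$ are simple, so $f$ and $g$ are eigenvectors of $Y$. Each of them is therefore proportional to $f'$, proportional to $g'$, or orthogonal to both. Since $x^*y\ne0$, the images of $X$ and $Y$ are not orthogonal. This leaves three cases.

\emph{Case 1: $X$ and $Y$ are proportional.} Then $X\in\cP(x)\cap\cP(y)$ has image $\spn(x,y)$, so $X=\gamma xy^*+\bar\gamma yx^*$ with $\gamma\ne0$. The trace conditions give $\operatorname{Re}(\gamma\,y^*Ax)=\operatorname{Re}(\gamma\,y^*Bx)=0$. This has been excluded.

\emph{Case 2: $X$ and $Y$ are independent and have the same image.} This image is $\spn(x,y)$, which does not contain $e$. By Lemma \ref{planar}, $(f,g,s)$ depends on $4N-6$ parameters. These determine $x$, and $y$ lies in the unit three-sphere of $\spn(f,g)$. The total is $4N-3$.

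\emph{Case 3: the images meet in a line.} After changing the signs of $X$ and $Y$ if necessary, $f'=zf$ with $z\in S^1$, and $f,g,g'$ are orthonormal. Their weights are $(1-s,1-t)$, $(-s,0)$ and $(0,-t)$, so $(f,g,g')\in\cT_N$. The point $(x,y)$ is determined by this frame and $z,s,t$. Frames of kind (2) in Lemma \ref{tri} give $4N-4$ parameters. Frames of kind (1) give $4N-2$. For the latter we can order the two spanning vectors so that $u_1\in\{f,g\}$, and Lemma \ref{cut} lowers the count to $4N-3$.

So the bad points form a thin set.
\end{proof}

\section{Proof of Theorem \ref{B}}

Now $N\ge4$ and $\dim V=4N-4$. We must describe the bad points by $4N-5$ parameters.

\subsection*{Normalization}

After permuting coordinates and possibly interchanging $x$ and $y$, one of the following holds:
\begin{enumerate}
\item[(N1)] $a_1b_1\ne0$, and $a_j\ne0$ for some $j\ge2$;
\item[(N2)] $A=\pm I$ and $B=0$.
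\end{enumerate}
Indeed, if $A$ or $B$ vanishes, the other is scalar, and freeness gives (N2). Otherwise choose $i,j$ with $a_i\ne0$ and $b_j\ne0$. If $b_i=a_j=0$, then $i\ne j$ and $\gcd(a_j,b_i)=0$, contradicting freeness. So we can arrange $a_1b_1\ne0$. Since $\gcd(a_2,b_3)=1$, one of $a_2,b_3$ is non-zero. Interchanging $A$ and $B$ if necessary gives (N1).

In both cases $a_1\ne0$. After discarding a thin set we may assume that $A[x]\ne0$, that $e\notin\spn(x,y)$, and that $e$ is orthogonal to neither $x$ nor $y$.

Let $(x,y)$ be a remaining bad point. Since $\lambda(xx^*)=A[x]\ne0$, we have $xx^*\notin\Pi$. Take the basis $X,Y$ of Lemma \ref{planes}. As $y^*Xy=0$, the equation $\lambda(X)=0$ is \eqref{H}.

\subsection*{Type (I)}

Since $e\not\perp x$, we may assume $e\not\perp f$.

Suppose first that $Y$ has rank one, so that we may take $Y=yy^*$. The weights of $f,g,y$ are $(1-s,0)$, $(-s,0)$, $(0,1)$, and the only other weight is $0$. The line through the weights of $f$ and $y$ contains no other weight. By Lemma \ref{line}, $e\in\spn(f,y)$. Write $(f,y,g)$ in the form \eqref{S}. Together with $s$ this gives $4N-4$ parameters, and Lemma \ref{cut} leaves $4N-5$.

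Suppose next that $Y$ has the form \eqref{Y}. We may assume $e\not\perp f'$. The orthonormal vectors $f,g,f',g'$ have weights $(1-s,0)$, $(-s,0)$, $(0,1-t)$, $(0,-t)$. As before, Lemma \ref{line} gives $e\in\spn(f,f')$. Write $(u_1,u_2)=(f,f')$ as in \eqref{S}, where now $0<\rho<1$. The compression of the pair to $F_1$ has weights
\[
\bigl((1-\rho)(1-s),\ \rho(1-t)\bigr),\qquad(-s,0),\qquad(0,-t)
\]
on $h,g,g'$, and it vanishes on their orthogonal complement. It is nested and triangular, so $(h,g,g')\in\cT_{N-1}$. By Lemma \ref{tri} this frame depends on $4N-9$ parameters. Adding $z_1,z_2,\rho,s,t$ gives $4N-4$, and Lemma \ref{cut} leaves $4N-5$.

\subsection*{Type (II)}

By Lemma \ref{planar}, $(f,g,s)$ depends on $4N-6$ parameters. These determine $x$, and they determine $y$ up to a phase. The total is $4N-5$.

\subsection*{Type (III)}

The weights of $f,g,k$ are $(1-s,1-t)$, $(-s,1-t)$ and $(0,-t)$. Thus $(f,g,k)\in\cT_N$, and $(x,y)$ is determined by this frame and $z,s,t$. We have $y^*Yy=(1-t)^2-t^2=(1-t)-t$. So the equation $\lambda(Y)=0$ reads
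\begin{equation}\label{H2}
(1-t)\bigl(A[f]+B[g]\bigr)=t\,B[k].
\end{equation}
This has no solution under (N2), so we assume (N1). By Lemma \ref{tri} and the symmetry between $f$ and $g$, there are three cases.

\medskip\noindent\emph{Case (a): the frame is of kind (2).} We have $u_1\ne k$, because $e\not\perp x$. So Lemma \ref{cut} applies, and the count is $(4N-7)+3-1=4N-5$.

\medskip\noindent\emph{Case (b): $e\in\spn(f,g)$.} Put $u=z(\sqrt sf-\sqrt{1-s}g)$. Then $\spn(x,u)=\spn(f,g)$ and $y=\sqrt{1-t}\,u+\sqrt t\,k$. Write the triple $(x,u,k)$ in the form \eqref{S}. Together with $t$, this describes $(x,y)$ by $4N-4$ parameters. Taking the trace of the compression of $A$ to $\spn(f,g)=\spn(e,h)$ gives $A[f]+A[g]=a_1+A[h]$. So \eqref{H2} becomes
\[
(1-t)(a_1+B[h])=t\,B[k].
\]
This is not an identity in $((h,k),t)\in V_2(F_1)\times(0,1)$. If it were, both $B[k]$ and $a_1+B[h]$ would vanish for all unit vectors in $F_1$, forcing $a_1=0$. Hence $4N-5$ parameters suffice.

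\medskip\noindent\emph{Case (c): $e\in\spn(f,k)$ and $e\notin\spn(f,g)$.} Write $(u_1,u_2,u_3)=(f,k,g)$ as in \eqref{S}. Then $\rho<1$ by assumption, and $\rho>0$ because $e\not\perp x$. The parameters are the three phases $z_1,z_2,z$ and
\[
\bigl((h,g),\rho,s,t\bigr)\in V_2(F_1)\times(0,1)^3 .
\]
It suffices to confine the latter to a set of dimension at most $4N-8=\dim V_2(F_1)$. Put
\[
\phi=A[f]=\rho a_1+(1-\rho)A[h],\qquad \psi=B[k]=(1-\rho)b_1+\rho B[h].
\]
Equations \eqref{H} and \eqref{H2} become
\begin{align}
s\,(\phi+A[g])&=\phi,\label{c1}\\
(1-t)(\phi+B[g])&=t\,\psi.\label{c2}
\end{align}
The compression of $(X,Y)$ to $F_1$ is $w_h\,hh^*+w_g\,gg^*$, where
\[
w_h=(1-\rho)(1-s,1-t)+\rho\,(0,-t),\qquad w_g=(-s,1-t).
\]
The determinant of these two weights is
\[
\Delta=(1-\rho)(1-t)-\rho st .
\]

\emph{Suppose $\Delta\ne0$.} Then $0,w_h,w_g$ are not collinear. Apply Lemma \ref{line} in $F_1$ to the vector $e_2$. We find that $e_2\perp h$, or $e_2\perp g$, or $e_2\in\spn(h,g)$. These conditions define subsets of $V_2(F_1)$ of dimensions $4N-10$, $4N-10$ and $2N-2$. Since $N\ge4$, we have $2N-2\le4N-10$.

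For each fixed $(h,g)$, the polynomial equation \eqref{c2} fails at $(\rho,t)=(0,1)$, because $b_1\ne0$. So its solutions $(\rho,s,t)$ form a set of dimension at most two. The total is at most $4N-8$.

\emph{Suppose $\Delta=0$.} Then $t=(1-\rho)/(1-\rho+\rho s)$ is determined by $\rho$ and $s$, and \eqref{c2} becomes
\begin{equation}\label{c3}
\rho s\,(\phi+B[g])=(1-\rho)\psi .
\end{equation}
This polynomial equation fails at $\rho=0$. So for every $(h,g)$ its solutions $(\rho,s)$ form a set of dimension at most one. Let
\[
\Omega=\bigl\{(h,g)\in V_2(F_1):\ A[g]\,(A[h]+A[g])=0\bigr\}.
\]
By (N1), $A[g]$ is not identically zero. Neither is $A[h]+A[g]$. Otherwise $a_i+a_j=0$ for all $2\le i<j\le N$, and since $N\ge4$ this forces $a_2=\dots=a_N=0$. Thus $\dim\Omega\le4N-9$, and the solutions lying over $\Omega$ form a set of dimension at most $4N-8$.

Now fix $(h,g)\notin\Omega$. Since $A[g]\ne0$, equation \eqref{c1} forces $\phi+A[g]\ne0$, and so it determines $s$ from $\rho$. Eliminating $s$ from \eqref{c3} gives
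\[
\rho\,\phi\,(\phi+B[g])-(1-\rho)\,\psi\,(\phi+A[g])=0 .
\]
The left side is a polynomial in $\rho$ whose value at $0$ is $-b_1(A[h]+A[g])\ne0$. So only finitely many $(\rho,s,t)$ lie over $(h,g)$. These solutions also form a set of dimension at most $4N-8$.

\medskip
In every case the bad points lie in a semialgebraic set of dimension at most $4N-5$. This proves Theorem \ref{B}.\qed

\section{Topology}

\subsection*{Two invariants}

Let $W=\Sigma$ with $n\ge2$, or $W=V$ with $n\ge3$. Then $W$ is $4$-connected. If a torus $T\subset\mathbb T$ acts freely on $W$, then $W/T$ is simply connected and $H^j(W/T;\Z)=H^j(BT;\Z)$ for $j\le4$. Regard the characters of $T$ as elements of $H^2(BT;\Z)$. Let $\alpha_i$ and $\beta_i=\alpha_i+\gamma$ be the characters on the coordinates of $x$ and $y$.

The normal bundle of $\Sigma$ in $\C^{2N}$ is equivariantly trivial, and so is the tangent bundle along the $T$-orbits. The submanifold $V\subset\Sigma$ is the regular zero set of $x^*y$, which transforms by $\gamma$. Therefore
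\begin{equation}\label{p1}
p_1(\Sigma/T)=\sum_i(\alpha_i^2+\beta_i^2),\qquad
p_1(V/T)=\sum_i(\alpha_i^2+\beta_i^2)-\gamma^2 .
\end{equation}
Since $H^4$ is torsion-free, $p_1$ is preserved by homeomorphisms \cite{No}, and $p_1$ modulo $24$ is preserved by homotopy equivalences of closed manifolds \cite{AH}. For $T=S^1$, let $u$ denote the standard generator of $H^2$. The generator $u^2$ of $H^4$ does not depend on the sign of $u$.

Next, the map $V\to S^{2n+1}$, $(x,y)\mapsto x$, is the sphere bundle of an equivariant complex vector bundle of rank $n$. The sum of this bundle and the character of weight $c$ is the representation with weights $b_i$. The $S^1$-equivariant cohomology of $S^{2n+1}$ agrees with $\Z[u]$ in degrees $\le2n$. So the Gysin sequence gives
\begin{equation}\label{order}
H^{2n}(E_{a,b};\Z)\cong\Z/\ell,\qquad
\ell=\text{the coefficient of $u^n$ in }\ \frac{\prod_i(1+b_iu)}{1+cu}.
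\end{equation}
For $A=pI$ and $B=qI$, this number is $\ell(p,q)=p^n+p^{n-1}q+\dots+q^n$.

\subsection*{Comparison with homogeneous spaces}

As in \cite[\S9]{DW}, we pass to a circle bundle. We then use the following special case of the classification theorem stated in the introduction of \cite{Kr}.

\begin{theorem}[Kramer]\label{kramer}
Let a compact connected Lie group act effectively and transitively on a simply connected manifold $L$, with no proper normal subgroup acting transitively. Suppose that $L$ has the integral cohomology of $S^{n_1}\times S^{n_2}$, where $n_1\ge5$ is odd and $n_2\in\{n_1,n_1+2\}$. Then, up to finite covers of the group, $L$ is one of the following:
\begin{enumerate}
\item[\rm(1)] a product of two homogeneous spheres, with the product action;
\item[\rm(2)] $SU(m)/SU(m-2)$, with $(n_1,n_2)=(2m-3,2m-1)$;
\item[\rm(3)] $(Sp(2)\times SU(3))/(Sp(1)\cdot Sp(1))=S^7\times_{Sp(1)}SU(3)$, with $(n_1,n_2)=(5,7)$;
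\item[\rm(4)] $(Sp(2)\times Sp(2))/(Sp(1)\cdot Sp(1))=S^7\times_{Sp(1)}Sp(2)$, with $(n_1,n_2)=(7,7)$;
\item[\rm(5)] $Spin(8)/G_2$, with $(n_1,n_2)=(7,7)$.
\end{enumerate}
\end{theorem}

In (3) and (4), $Sp(1)$ is the standard subgroup of $SU(3)$ or $Sp(2)$, and it acts on $S^7$ by quaternionic scalars.

\begin{lemma}\label{homog}
\begin{enumerate}
\item[\rm(a)] Let $n\ge3$. Suppose that $E^{4n-1}_{a,b}$ is homotopy equivalent to a homogeneous space and that $H^{2n}(E_{a,b};\Z)$ is finite. Then its order is $|p|^n$ or $|\ell(p,q)|$ for coprime integers $p,q$, apart from at most one further value when $n=3$.
\item[\rm(b)] Let $n\ge2$. Suppose that $M^{4n+1}_{a,b}$ is homotopy equivalent to a homogeneous space, and write $p_1(M_{a,b})=mu^2$. Then $m\equiv N$ or $2N\pmod3$, or else $N=4$ and $m\equiv0\pmod{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W/S^1\simeq G/H$. Since $G/H$ is simply connected, we may take $G$ and $H$ connected. Passing to maximal compact subgroups, we may take them compact. The semisimple part of $G$ is then transitive. So we may assume that $G$ is simply connected and that no proper connected normal subgroup is transitive. The action then has finite kernel.

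We have $\pi_1(H)\cong\pi_2(G/H)\cong\Z$. Thus $H'=[H,H]$ is simply connected and $H/H'$ is a circle. The total space of the circle bundle $L=G/H'\to G/H$ is $2$-connected, so the Euler class generates $H^2$. The same is true of $W\to W/S^1$. Hence $L\simeq W$, and Theorem \ref{kramer} applies to $L$. The space $G/H$ is the quotient of $L$ by a circle in $\Gamma=N_G(H')/H'$, the group of equivariant diffeomorphisms of $L$. We go through the list.

In case (1), $\Gamma$ is the product of the corresponding groups of the two spheres. Each of these is finite, or is $U(1)$ or $Sp(1)$ acting by scalars. So up to conjugacy the circle acts by $(z^px,z^qy)$ with $p,q$ coprime. On $S^{2n-1}\times S^{2n+1}$, the Gysin argument above shows that the quotient has $H^{2n}\cong\Z/p^n$. On $\Sigma$, the quotient has $p_1=N(p^2+q^2)u^2$, and $p^2+q^2\equiv1$ or $2\pmod 3$.

In case (2), $L=V$ and $\Gamma=U(2)$. Up to conjugacy the circle again acts by $(z^px,z^qy)$, and $H^{2n}\cong\Z/\ell(p,q)$.

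In case (3), $\Gamma$ is one-dimensional, so there is only one quotient.

In case (4), the identity component of $\Gamma$ is the complementary $Sp(1)$ in the second factor $Sp(2)$. The circle is unique up to conjugacy. The quotient is the sphere bundle of $\zeta\oplus\zeta$ over $Sp(2)/(Sp(1)\times U(1))=\C P^3$, where $\zeta$ is the bundle associated with the standard representation of $Sp(1)$. The bundle $\zeta\oplus\mathcal O(1)\oplus\mathcal O(-1)$ is trivial, so $p_1(\zeta)=-2u^2$. The quotient therefore has $p_1=4u^2-2u^2-2u^2=0$.

In case (5), $\Gamma$ is finite, so this case does not occur.

Part (a) follows from cases (1), (2) and (3). Part (b) follows from cases (1), (4) and (5), together with the homotopy invariance of $p_1$ modulo $24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Dimension $4n-1$, $n\ge3$.} For $r\ge1$ let $E_r=E_{a,b}$ with $a=b=(r,1,\dots,1)$. The action is free, and $E_r$ is almost positively curved by Theorem \ref{B}. By \eqref{order}, $H^{2n}(E_r;\Z)$ has order $nr+1$. So the $E_r$ are pairwise homotopy inequivalent.

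We claim that only $O(R^{2/3})$ positive integers $\le R$ are allowed by Lemma \ref{homog}(a). This is clear for $n$th powers. For the other values, write
\[
\ell(p,q)=\prod_{\omega^N=1,\ \omega\ne1}(p-\omega q),\qquad
\kappa=\max(|p|,|q|),\qquad \delta=|p+q|\le2\kappa .
\]
The only coprime pairs with $\delta=0$ are $\pm(1,-1)$, so assume $\delta\ge1$. There are $n\ge3$ factors. Each factor with $\omega\ne-1$ has modulus at least a positive constant times $\kappa$. Hence $|\ell(p,q)|\ge\varepsilon\,\delta\kappa^2$ for some $\varepsilon=\varepsilon(n)>0$. If $|\ell(p,q)|\le R$, then $\delta=O(R^{1/3})$, and for each $\delta$ there are $O(\sqrt{R/\delta})$ pairs $(p,q)$. Summing over $\delta$ proves the claim.

It follows that $E_r$ is strongly inhomogeneous for all $r$ outside a set of density zero.

\medskip
\emph{Dimension $4n+1$, $n\ge2$.} Choose $j\in\{1,2\}$ with $j\not\equiv N\pmod3$. Let $a$ have $j$ entries $1$ and $N-j$ entries $-1$. For $r\ge0$ put $c=12r+1$ and $M_r=M_{a,b}$. The action is free, and $M_r$ is almost positively curved by Theorem \ref{C}. By \eqref{p1}, $p_1(M_r)=m_ru^2$ with
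\[
m_r=N+j(12r+2)^2+(N-j)(12r)^2\equiv N+4j\pmod{24}.
\]
The $m_r$ are strictly increasing, so the $M_r$ are pairwise non-homeomorphic. Modulo $3$ we have $m_r\equiv N+j$, which is neither $N$ nor $2N$. If $N=4$, then $j=2$ and $m_r\equiv12\pmod{24}$. By Lemma \ref{homog}(b), every $M_r$ is strongly inhomogeneous.

Finally, projection to the first factor makes $M_r$ an oriented $S^{2n+1}$-bundle over $\C P^n$. The classifying space for oriented $S^{2n+1}$-fibrations is simply connected. Its $i$th homotopy group for $2\le i\le2n$ is $\pi_{2n+i}(S^{2n+1})$, which is finite. So there are only finitely many such fibrations over $\C P^n$ up to fibre homotopy equivalence. Hence infinitely many of the $M_r$ share one homotopy type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
If $d=4N-4\ge8$, let $W=\Sigma$ and $\epsilon=0$. If $d=4N-6\ge10$, let $W=V$ and $\epsilon=1$. For $1\le j\le N/2$, let $A$ have $j$ diagonal entries $1$ and $N-j$ diagonal entries $-1$. The torus $T^2\subset\mathbb T$ given by
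\[
(z,w)\cdot(x,y)=(z^Ax,\,wz^Ay)
\]
acts freely on $W$. Call the quotient $Q_j$. It is simply connected of dimension $d$.

Theorem \ref{B} or \ref{C} applies to the subcircle $w=z$, and the metric used on $W$ is $\mathbb T$-invariant. So $W/S^1\to Q_j$ is a Riemannian submersion, and $Q_j$ is almost positively curved by O'Neill's formula.

Let $u,v$ be the basis of $H^2(Q_j;\Z)$ given by $z,w$. Then $H^4=\operatorname{Sym}^2H^2$, and \eqref{p1} gives
\[
p_1(Q_j)=2N\,u^2+2(2j-N)\,uv+(N-\epsilon)\,v^2 .
\]
The determinant of this form is $2N(N-\epsilon)-(N-2j)^2$. It is invariant under $GL_2(\Z)$, so it is a homeomorphism invariant, and it determines $j$. This gives $\lfloor N/2\rfloor\ge(N-1)/2\ge d/8$ homeomorphism types.
\end{proof}

\end{document}
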